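\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{Span}
\newcommand{\F}{\mathcal{F}}

\title{Projected Volumes and Nearly Uniform Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note concerns the relations between the volumes of the $2^n-1$ coordinate
projections of a body in $\mathbb{R}^n$. The logarithms of these volumes form a
vector, and we write $\psi_n$ for the set of vectors that arise. Leader,
Ran\dj{}elovi\'c and R\"aty proved that the closed convex hull of $\psi_n$ is
exactly the cone cut out by the uniform cover inequalities of Bollob\'as and
Thomason.

We give a short elementary proof of their theorem. The body we need is a union of
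boxes, whose side lengths can be read off from the defects of a suitable `nearly
uniform' cover. The proof also shows that every point of the cone is within $2n$,
in each coordinate, of a point of $\psi_n$ itself.
\end{abstract}

\section{Introduction}

By a \emph{body} we mean a compact set $T\subset\mathbb{R}^n$. For a non-empty
subset $A$ of $[n]=\{1,\dots,n\}$, write $\Span(A)$ for the coordinate subspace
with axes in $A$, write $T_A$ for the orthogonal projection of $T$ to that
subspace, and write $|T_A|$ for the $|A|$-dimensional measure of $T_A$. When $T$
has positive volume, all the numbers $x(T)_A=\log|T_A|$ are finite, and they make
up the \emph{log projection vector} $x(T)\in\mathbb{R}^{2^n-1}$. Vectors of this
form are called \emph{constructible}, and $\psi_n$ denotes the set of them.

Which linear inequalities hold on $\psi_n$? The basic examples come from covers.
Throughout, a \emph{collection} is a finite list of non-empty sets, with repeats
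allowed and counted. A collection of subsets of $S$ is a \emph{$k$-uniform cover}
of $S$ if each point of $S$ belongs to exactly $k$ of its members. The following
is due to Bollob\'as and Thomason [1], and is the continuous counterpart of an
inequality of Shearer (see [3]).

\begin{thm}[Uniform cover theorem]\label{thm:bt}
If $T$ is a body and $\F$ is a $k$-uniform cover of a non-empty set
$S\subset[n]$, then
$$\prod_{A\in\F}|T_A|\ge|T_S|^k.$$
\end{thm}

(In [1] one has $S=[n]$, and bodies are the closures of their interiors. For the
form above, apply that version to $T_S+[-\epsilon,\epsilon]^S$ and let
$\epsilon\to0$.) So $\psi_n$ lies in the closed convex cone
$$BT_n=\Big\{v\in\mathbb{R}^{2^n-1}:\ \sum_{A\in\F}v_A\ge kv_S
\text{ for all $S$, all $k\ge1$ and all $k$-uniform covers $\F$ of $S$}\Big\}.$$
It was conjectured by Tan and Zeng [8] that $\conv(\psi_n)$ fills this cone.
Leader, Ran\dj{}elovi\'c and R\"aty showed that this fails for $n\ge4$, but that it
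becomes true on taking the closure [6, Theorem 4].

\begin{thm}[Leader, Ran\dj{}elovi\'c and R\"aty]\label{thm:main}
For every $n\ge 1$ we have $\overline{\conv}(\psi_n)=BT_n$.
\end{thm}

There are two proofs in [6]. The first classifies the linear inequalities valid on
$\psi_n$, using a rational approximation lemma, two applications of Farkas' lemma
and the hyperplane separation theorem. The second builds a body with exactly
prescribed projections by an induction over the subsets of $[n]$. It relies on
there being only finitely many irreducible uniform covers, and on the minimality
argument from the proof of the Box Theorem in [1].

Our aim is to give a proof that needs none of these tools. Since $BT_n$ is a cone,
an error that depends only on $n$ can be scaled away. Once we allow such an error,
we can choose a box in each coordinate subspace without regard to the others, and
we can find its side lengths by expanding a square. The only result we quote is
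Theorem~\ref{thm:bt}, which serves, as in [6], for the inclusion
$\overline{\conv}(\psi_n)\subset BT_n$.

Several of the ideas are borrowed. Unions of boxes in coordinate subspaces appear
as the `rectangular flowers' of [8]. Our estimate for the projections of such a
union is the one in the first proof in [6], and scaling towards the origin is the
last step of the second. Lemma~\ref{lem:box} below is an approximate form of the
Bondareva--Shapley theorem [2, 7]. The exact form is usually proved by linear
programming duality, for covers with real weights, and versions of it underlie
both the Box Theorem and Feige's description of fractionally subadditive functions
as maxima of additive ones [5]. Minimising a sum of squares is also a known route
to duality statements: see for example Dax [4]. What we add is to run the
minimisation over the collections themselves, so that there are no real weights
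and the minimum need not be attained.

Section 2 contains the whole proof of Theorem~\ref{thm:main}. In Section 3, which
is not needed for that proof, we show that $\psi_n$ contains an explicit translate
of $BT_n$, and so recover the scaling property found in [6].

\section{Proof of Theorem \ref{thm:main}}

We start with the lemma that supplies the logarithms of the side lengths.

\begin{lem}\label{lem:box}
Let $v\in BT_n$ and let $S\subset[n]$ be non-empty. Then there are integers $a_i$,
$i\in S$, such that
$$\sum_{i\in S}a_i\ge v_S-n\qquad\text{and}\qquad
\sum_{i\in A}a_i\le v_A+n\quad\text{for all non-empty }A\subset S.$$
\end{lem}

\begin{proof}
Given any collection $\F$ of subsets of $S$ and any integer $k\ge1$, let the
\emph{defect} $a_i$ of a point $i\in S$ be $k$ minus the number of members of $\F$
that contain $i$. Define the \emph{cost} of the pair $(\F,k)$ to be
$$\sum_{A\in\F}v_A-kv_S+\frac12\sum_{i\in S}a_i^2.$$

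The cost is bounded below. Indeed, put $m=\max_i|a_i|$. Adding $m+a_i$ copies of
$\{i\}$ for each $i\in S$ turns $\F$ into a $(k+m)$-uniform cover of $S$. As
$v\in BT_n$, this gives
$$\sum_{A\in\F}v_A-kv_S\ \ge\ mv_S-\sum_{i\in S}(m+a_i)v_{\{i\}}\ \ge\ -Cm,$$
where $C=|v_S|+2\sum_{i\in S}|v_{\{i\}}|$. So the cost is at least
$m^2/2-Cm\ge-C^2/2$.

We may therefore fix a pair $(\F,k)$ whose cost is within $1/2$ of the infimum.
Increasing $k$ by $1$ raises every defect by $1$, while adding a set $A$ to $\F$
lowers the defects of the points of $A$ by $1$. These two moves change the cost by
$$\sum_{i\in S}a_i-v_S+\frac{|S|}{2}\qquad\text{and}\qquad
v_A-\sum_{i\in A}a_i+\frac{|A|}{2}$$
respectively. Each change is at least $-1/2$, so the defects of our pair satisfy
the required inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem~\ref{thm:bt} gives $\overline{\conv}(\psi_n)\subset BT_n$, because $BT_n$
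is closed and convex.

Conversely, let $v\in BT_n$. For each non-empty $S\subset[n]$, take the numbers
$a_i$ that Lemma~\ref{lem:box} provides for $S$, and let $X^S$ be the box
$\prod_{i\in S}[0,e^{a_i}]$ in $\Span(S)$. Let $T$ be the union of these boxes. We
have $|X^S_A|\le e^{v_A+n}$ if $A\subset S$, and $|X^S_A|=0$ otherwise, since then
some coordinate in $A$ vanishes on $X^S$. Hence for every non-empty $A$
$$e^{v_A-n}\le|X^A_A|\le|T_A|\le\sum_S|X^S_A|\le2^ne^{v_A+n}.$$
Thus $T$ is a body of positive volume with $\|x(T)-v\|_\infty\le2n$.

Applying this to $\lambda v\in BT_n$, where $\lambda\ge1$, we obtain $y\in\psi_n$
with $\|y/\lambda-v\|_\infty\le2n/\lambda$. The unit cube shows that $0\in\psi_n$,
so $y/\lambda\in\conv(\psi_n)$. Letting $\lambda\to\infty$ gives
$v\in\overline{\conv}(\psi_n)$.
\end{proof}

\section{A further property of $\psi_n$}

Can the same boxes be made to hit a vector exactly? They can if the vector lies
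far enough inside the cone. We move the boxes apart and adjust them from the top
dimension downwards, as in the proof of [6, Lemma 12]. Write $\mathbf{1}$ for the
vector in $\mathbb{R}^{2^n-1}$ with every coordinate equal to $1$.

\begin{thm}\label{thm:shift}
If $v\in BT_n$ then $v+3n^2\mathbf{1}\in\psi_n$.
\end{thm}

\begin{proof}
Put $u=v+3n^2\mathbf{1}$. Take the boxes $X^S$ built from $v$ in Section 2, and
multiply every side of $X^S$ by $e^{(3n^2+n)/|S|}$. Now $|X^S_S|\ge e^{u_S}$. If
$A$ is a non-empty proper subset of $S$ then $|A|/|S|\le1-1/n$, and so
$$\log|X^S_A|\le v_A+n+(3n^2+n)(1-1/n)=u_A-n-1.$$
Translate the boxes in the direction $(1,\dots,1)$ so that their projections to
each axis are pairwise disjoint. Their union $T$ then satisfies
$$|T_A|=|X^A_A|+\sum_{S\supsetneq A}|X^S_A|,$$
and the last sum is at most $2^ne^{u_A-n-1}<e^{u_A}$. Both facts remain true if
boxes are replaced by sub-boxes.

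Go through the non-empty sets $A$ in order of decreasing size. When we reach $A$,
the box $X^A$ is still untouched, so $|X^A_A|\ge e^{u_A}$, and we can shorten one
of its sides to make $|T_A|=e^{u_A}$. This alters $|T_B|$ only for $B\subset A$,
so it does not disturb the sets already treated. At the end we have $x(T)=u$.
\end{proof}

If $v$ is an interior point of $BT_n$, then $v-(3n^2/\lambda)\mathbf{1}\in BT_n$
for all large $\lambda$, and Theorem~\ref{thm:shift} gives $\lambda v\in\psi_n$.
This is the scaling property of [6, Lemma 12].

We now have $BT_n+3n^2\mathbf{1}\subset\psi_n\subset BT_n$, so any non-constructible
point of the cone lies within a bounded distance of its boundary. Our argument is
too coarse to describe $\psi_n$ there. In particular it does not decide the two
conjectures of [6], that $\psi_n$ is closed and that $\lambda\psi_n\subset\psi_n$
for all $\lambda>1$.

\section{References}

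\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item B. Bollob\'as and A. Thomason, Projections of bodies and hereditary
properties of hypergraphs, Bull. London Math. Soc. \textbf{27} (1995), 417--424.

\item O. N. Bondareva, Some applications of linear programming methods to the
theory of cooperative games (in Russian), Problemy Kibernetiki \textbf{10} (1963),
119--139.

\item F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, Some intersection
theorems for ordered sets and graphs, J. Combin. Theory Ser. A \textbf{43} (1986),
23--37.

\item A. Dax, An elementary proof of Farkas' lemma, SIAM Review \textbf{39}
(1997), 503--507.

\item U. Feige, On maximizing welfare when utility functions are subadditive, SIAM
J. Comput. \textbf{39} (2009), 122--142.

\item I. Leader, \v{Z}. Ran\dj{}elovi\'c and E. R\"aty, Inequalities on projected
volumes, arXiv:1909.12858.

\item L. S. Shapley, On balanced sets and cores, Naval Res. Logist. Quart.
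\textbf{14} (1967), 453--460.

\item Z. Tan and L. Zeng, On the inequalities of projected volumes and the
constructible region, arXiv:1410.8663.
\end{enumerate}

\end{document}
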